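\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
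\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}

\title{The isomorphism problem for anticanonical rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether two smooth projective surfaces over $\Qb$ are isomorphic, provided that one of them is rational and has an effective anticanonical divisor. The Picard number is arbitrary, and the divisor may be reducible or non-reduced. Using a Torelli theorem, we translate the question into membership in a product of two subgroups of $\Orth(1,n;\Z)$. One is arithmetic, and the other is a Weyl group, which in general is not. Both are geometrically finite, and this makes membership decidable. The same description shows that the automorphism group of such a surface has a finitely presented group of components, and that over $\C$ the surface has only finitely many real forms. The isomorphism problem for arbitrary smooth projective surfaces is not settled here.
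\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A classification of algebraic varieties ought to tell us when two systems of equations describe the same variety. Totaro asked whether there is an algorithm that does this over $\Qb$; see \cite{Poo11,Poo14}. For projective varieties, one can list all candidate maps and test them one at a time, so an isomorphism will be found if it exists. The difficulty lies in knowing when to stop.

Yasuda \cite{Yas21} proved that the problem is decidable for one-dimensional projective schemes, for smooth varieties whose canonical or anticanonical sheaf is big, and for K3 surfaces with finite automorphism group. In each of these cases one can bound the degree of every isomorphism in advance. Such a bound cannot exist once the automorphism group has infinite image in the isometry group of the N\'eron--Severi lattice.

Among rational surfaces, the main source of such automorphism groups is the class of \emph{anticanonical} surfaces, that is, those with $|-K|\neq\emptyset$. It contains the blow-up of the plane at any finite set of points on a cubic curve. In particular, it contains the surfaces with an anticanonical cycle studied by Looijenga \cite{Loo81} and by Gross, Hacking and Keel \cite{GHK15}, McMullen's surfaces with automorphisms of positive entropy \cite{McM07}, and surfaces on which the free products of involutions constructed by Blanc \cite{Bla08} act biregularly.

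These surfaces have periods, given by restricting line bundles to the anticanonical curve, and they satisfy a Torelli theorem. This suggests applying the algorithms of Grunewald and Segal \cite{GS80} for orbits of arithmetic groups. However, an isometry of Picard lattices that respects the periods need not come from geometry. It must also lie in the Weyl group $W$ of Cremona isometries, and for Picard number at least $12$ this group has infinite index among the isometries fixing the canonical class. The automorphism group itself can fail to be arithmetic \cite{LT24}.

Our approach is to let $W$ act on hyperbolic space. We show that the isometries respecting the periods form finitely many computable cosets $H^0w_0$ of an arithmetic group $H^0$. Two surfaces are then isomorphic exactly when one of the $w_0$ lies in $H^0W$. Both $H^0$ and $W$ are geometrically finite subgroups of a lattice. By theorems of Bergeron--Haglund--Wise \cite{BHW11} and Minasyan--Mineh \cite{MM25}, an element outside $H^0W$ is already outside it in some finite quotient of that lattice. This provides the missing certificate of non-isomorphism, and we obtain the following theorem.

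\begin{thm}\label{T:main}
There is an algorithm which, given an anticanonical rational surface $X$ and a smooth projective surface $X'$, both over $\Qb$, decides whether $X\cong X'$.
\end{thm}

In classical language, Cremona equivalence of two finite sets of algebraic points in the plane is decidable as soon as one of them lies on a cubic.

The method also restricts the automorphism group. In general, the group of components of the automorphism group of a projective variety need not be finitely generated \cite{Les18}, even in dimension two \cite{DO19}. Dinh, Oguiso and Yu constructed a rational surface with infinitely many real forms \cite{DOY23}. Neither phenomenon occurs for the surfaces considered here.

\begin{thm}\label{T:aut}
Let $X$ be an anticanonical rational surface over an algebraically closed field $k$ of characteristic $0$.
\begin{enumerate}[\upshape (a)]
\item The group $\Aut(X)/\Aut^0(X)$ is finitely presented.
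\item If $k=\C$, then $X$ has only finitely many real forms up to isomorphism.
\end{enumerate}
\end{thm}

The closest earlier finiteness results that we know are Totaro's cone theorem for klt Calabi--Yau pairs of dimension two \cite{Tot10}, Benzerga's application of it to real forms \cite{Ben17}, and Li's cone theorem for surfaces with an anticanonical cycle \cite{Li22}. Our pairs are never klt, and they need not even be log canonical.

We stress that Theorem~\ref{T:main} does not answer Totaro's question for all smooth projective surfaces, or even for all rational ones. Blowing up a single point outside the anticanonical curve can take a surface out of the range of the method.

The paper is organized as follows. Section~\ref{sec:cremona} recalls Cremona isometries. Section~\ref{sec:torelli} proves the Torelli theorem in the form that we need. We do not claim its underlying idea as new: it goes back to \cite{Loo81,Har85,GHK15}, and arbitrary anticanonical curves are studied by Rains \cite{Rai13}. In Section~\ref{sec:periods} we compute the isometries that respect the periods. Section~\ref{sec:cosets} treats the membership problem, and Section~\ref{sec:proofs} contains the proofs of the two theorems.

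\subsection{Notation}\label{S:notation}
Throughout, $k$ is algebraically closed of characteristic $0$, and surfaces are smooth and projective. In algorithmic statements we take $k=\Qb$, and varieties are given by homogeneous equations. We use the effectivity of elimination theory and of coherent cohomology without further comment.

For a rational surface $X$ we put $\Lambda=\Pic(X)$, a unimodular lattice of signature $(1,n)$, and we write $K$ for the canonical class. We let $\Pos\subset\Lambda_\R$ be the component of $\{x^2>0\}$ containing the ample classes. All isometries between Picard lattices are required to respect these components, and $G$ denotes the group of such isometries of $\Lambda$. It is a lattice in the isometry group of the hyperbolic space $\mathbb{H}^n=\Pos/\R_{>0}$.

A \emph{$(-j)$-curve} is a smooth rational curve of self-intersection $-j$. If $\alpha^2=-2$, then $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. An \emph{anticanonical pair} $(X,D)$ consists of a rational surface and a divisor $D\in|-K|$, viewed as a closed subscheme. It comes with an exact sequence
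\begin{equation}\label{E:basic}
0\to\omega_X\to\cO_X\to\cO_D\to0,
\end{equation}
which gives $h^0(\cO_D)=h^1(\cO_D)=1$. Objects attached to a second pair carry a prime.

\section{Blow-down structures and Cremona isometries}\label{sec:cremona}

In Sections~\ref{sec:cremona}--\ref{sec:periods}, we fix anticanonical pairs $(X,D)$ and $(X',D')$ of the same Picard number $n+1\ge 10$. An anticanonical surface need not admit a birational morphism to $\PP^2$, so we work with rulings.

\begin{defn}\label{D:blowdown}
A \emph{blow-down structure} on $X$ is a sequence
\[
X=X_{n-1}\to X_{n-2}\to\dots\to X_0\to\PP^1,
\]
where the last map is a $\PP^1$-bundle and each other map is the blow-up of a point. We write $\pi_i\colon X\to X_i$ for the composite.
\end{defn}

A blow-down structure determines a basis $f,s,e_1,\dots,e_{n-1}$ of $\Lambda$. Here $f$ is the class of a fiber, $s$ is the unique class pulled back from $X_0$ with $s\cdot f=1$ and $s^2\in\{0,-1\}$, and $e_i$ is the total transform of the exceptional curve of $X_i\to X_{i-1}$. We define the associated \emph{standard basis} by
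\[
(h,\epsilon_1,\dots,\epsilon_n)=
\begin{cases}
(s+f,\ s,\ e_1,\dots,e_{n-1})&\text{if }s^2=-1,\\
(s+f-e_1,\ s-e_1,\ f-e_1,\ e_2,\dots,e_{n-1})&\text{if }s^2=0.
\end{cases}
\]
This basis is orthogonal, with $h^2=1$, $\epsilon_i^2=-1$ and $K=-3h+\sum\epsilon_i$. Let $W\subset G$ be generated by the reflections in
\begin{equation}\label{E:roots}
h-\epsilon_1-\epsilon_2-\epsilon_3,\quad \epsilon_1-\epsilon_2,\quad\dots,\quad\epsilon_{n-1}-\epsilon_n,
\end{equation}
and let $\cE=W\epsilon_n$.

\begin{lemma}\label{L:weyl}\hfill
\begin{enumerate}[\upshape (a)]
\item Any two standard bases of $\Lambda$ differ by an element of $W$. In particular, $W$ and $\cE$ depend only on $X$.
\item Every class in $\cE$ is effective, and every $(-1)$-curve has its class in $\cE$.
\item If $\alpha$ is the class of a $(-2)$-curve, then $s_\alpha\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known; compare \cite{Har85,Rai13}. We recall how they follow from the classical theorem that, on the blow-up of $\PP^2$ at very general points, the bases coming from birational morphisms to $\PP^2$ form exactly one $W$-orbit \cite{Nag61}.

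We may assume that $k=\C$. Since $-K$ is effective, $H^2(X,T_X)^\vee=H^0(\Omega^1_X\otimes\omega_X)$ embeds in $H^0(\Omega^1_X)=0$. Hence the Kuranishi family of $X$ has a smooth base. The Picard lattice is constant in this family. Every blow-down structure extends to the nearby fibers, because $(-1)$-curves and rulings are stable under deformation. A very general fiber is a blow-up of $\PP^2$ at very general points, and on it every standard basis comes from a morphism to $\PP^2$. This proves (a).

The classes in $\cE$ are effective on a very general fiber, hence on $X$ by semicontinuity. Any $(-1)$-curve is the class $e_{n-1}$ of some blow-down structure. This proves (b).

For (c), let $C$ be the curve. We have
\[
H^2(X,T_X(-\log C))^\vee\subset H^0(X,\Omega^1_X(\log C))=0,
\]
so the node obtained by contracting $C$ can be smoothed globally \cite{BW74}. A simultaneous resolution gives a deformation $X_t$ of $X$ with isomorphisms $X_t\cong X_{-t}$ for $t\ne0$. By the Picard--Lefschetz formula they act on $\Lambda$ as $s_\alpha$. Now apply (a) to $X_t$; its proof only used that $X_t$ is a fiber of the Kuranishi family.
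\end{proof}

\begin{defn}
An isometry $w\colon\Lambda'\to\Lambda$ is a \emph{Cremona isometry} if it carries a standard basis to a $W$-translate of a standard basis.
\end{defn}

By Lemma~\ref{L:weyl}(a), pullback along an isomorphism $X\to X'$ is a Cremona isometry. If we identify $\Lambda'$ with $\Lambda$ using standard bases, then the Cremona isometries are the elements of $W$.

\section{A Torelli theorem for anticanonical pairs}\label{sec:torelli}

\begin{defn}\label{D:compatible}
Let $\tau\colon D\to D'$ be an isomorphism of schemes over $k$. An isometry $w\colon\Lambda'\to\Lambda$ is \emph{compatible with $\tau$} if
\[
(wL)|_D\cong\tau^*(L|_{D'})\qquad\text{for all }L\in\Lambda'.
\]
It is \emph{compatible} if this holds for some $\tau$.
\end{defn}

\begin{rk}\label{R:components}
Let $D_1,\dots,D_c$ be the reduced irreducible components of $D$, and put $D'_i=\tau(D_i)$. If $w$ is compatible with $\tau$, then $wL\cdot D_i=L\cdot D'_i$ for all $L$. Hence $w[D'_i]=[D_i]$.
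\end{rk}

\subsection{Reconstructing the surface}

\begin{prop}\label{P:reconstruct}
Fix blow-down structures on $X$ and $X'$. Let $w$ be an isometry that carries $(f',s',e'_1,\dots,e'_{n-1})$ to $(f,s,e_1,\dots,e_{n-1})$ and is compatible with $\tau$. Then there is an isomorphism $g\colon X\to X'$ with $g^*=w$ and $g|_D=\tau$.
\end{prop}

\begin{proof}
We identify $D$ with $D'$ using $\tau$. We then identify the two towers step by step, compatibly with the maps from $D$.

Let $p\colon X\to\PP^1$ be the ruling. The sheaf $\cO_X(-f)$ has no cohomology, so by Serre duality neither does $\omega_X(f)$. By \eqref{E:basic}, restriction $H^0(X,f)\to H^0(D,f|_D)$ is an isomorphism. Thus $p|_D$ is the morphism defined by the complete linear system of $f|_D$. The same holds on $X'$, so we may identify the bases of the rulings in such a way that $p|_D=p'|_D$.

We have $R\pi_{i*}\cO_X=\cO_{X_i}$ and $R\pi_{i*}\omega_X=\omega_{X_i}$. Since $\omega_{X_0}(s)$ has degree $-1$ on the fibers, $Rp_*\omega_X(s)=0$. Hence
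\[
V=p_*\cO_X(s)\longrightarrow p_*(\cO_X(s)|_D)
\]
is an isomorphism. Now $X_0=\PP(V)$, and $D\to X_0$ is given by the evaluation map $(p|_D)^*V\to\cO_X(s)|_D$. These data depend only on $p|_D$ and $s|_D$. This identifies $X_0$ with $X'_0$ as required.

Suppose that $X_i=X'_i$ and $\pi_i|_D=\pi'_i|_D$. Let $x,x'\in X_i$ be the centers of the next blow-ups, let $\mathfrak m$ be the ideal sheaf of $x$, and put $e=e_{i+1}$. Then
\begin{equation}\label{E:push}
R\pi_{i*}\cO_X(-e)=\mathfrak m,\qquad R\pi_{i*}\omega_X(-e)=\omega_{X_i}.
\end{equation}
The sheaf $\mathfrak m$ has no cohomology, so neither do $\cO_X(-e)$ and $\omega_X(e)$. Therefore $H^0(D,e|_D)$ is one-dimensional, spanned by the restriction of the canonical section. Its zero set is $D\cap\pi_i^{-1}(x)$, which is nonempty because $D\cdot e=1$. Hence $x$ is determined by $e|_D$ and $\pi_i|_D$. We conclude that $x=x'$ and $X_{i+1}=X'_{i+1}$.

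It remains to show that the two maps $D\to X_{i+1}$ agree. This needs an argument when $D$ has components over $x$. Since $X_{i+1}=\PP(\mathfrak m)$, each map is given by a surjection $(\pi_i|_D)^*\mathfrak m\to\cO_X(-e)|_D$. Such a surjection is an element of $\Hom(\mathfrak m,\mathcal F)$, where $\mathcal F=\pi_{i*}(\cO_X(-e)|_D)$. By \eqref{E:basic} and \eqref{E:push}, there is an exact sequence
\[
0\to\omega_{X_i}\to\mathfrak m\to\mathcal F\to0.
\]
We have $\Hom(\mathfrak m,\mathfrak m)=k$ and $\Ext^1(\mathfrak m,\omega_{X_i})=H^1(\mathfrak m)^\vee=0$. So $\Hom(\mathfrak m,\mathcal F)$ has dimension at most one. The two surjections are proportional, and they define the same morphism.
\end{proof}

\subsection{Compatible Cremona isometries}
Let
\[
\Phi=\{\alpha\in\Lambda:\ \alpha^2=-2,\ \alpha|_D\cong\cO_D,\ s_\alpha\in W\},
\]
and let $R\subset W$ be generated by the $s_\alpha$ with $\alpha\in\Phi$. The group $R$ preserves $\Phi$, and its elements are compatible with the identity of $D$. The hyperplanes $\alpha^\perp$ for $\alpha\in\Phi$ form a locally finite family in $\Pos$. As for any discrete reflection group, $R$ acts simply transitively on the chambers that they cut out.

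\begin{lemma}\label{L:effective}
If $\alpha\in\Phi$, then $\alpha$ or $-\alpha$ is effective.
\end{lemma}

\begin{proof}
Suppose that neither is. Since $-K$ is effective, $h^2(\alpha)=h^0(K-\alpha)=0$. Since $K\cdot\alpha=0$, we have $\chi(\alpha)=0$, and so $h^1(\alpha)=0$. Twisting \eqref{E:basic} by $\alpha$, we see that $H^1(\cO_D)\ne0$ injects into $H^2(K+\alpha)=H^0(-\alpha)^\vee=0$. This is a contradiction.
\end{proof}

In particular, all ample classes lie in a single chamber, which we call $\fc$.

\begin{thm}\label{T:torelli}
Let $w\colon\Lambda'\to\Lambda$ be a compatible Cremona isometry. There is a unique $u\in R$ such that $uw$ is induced by an isomorphism $(X,D)\to(X',D')$. In particular, the two pairs are isomorphic if and only if a compatible Cremona isometry exists.
\end{thm}

\begin{proof}
Put
\[
\cC=\{x\in\Pos:\ x\cdot e>0\text{ for all }e\in\cE,\ \ x\cdot D_i>0\text{ for all }i\}.
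\]
We claim that a class in $\Lambda$ is ample if and only if it lies in $\cC\cap\fc$. Necessity follows from Lemma~\ref{L:weyl}(b). For sufficiency, let $C\not\subset D$ be an irreducible curve with $C^2<0$. Then $K\cdot C\le0$, so by adjunction $C$ is either a $(-1)$-curve or a $(-2)$-curve disjoint from $D$. By Lemma~\ref{L:weyl}, its class lies in $\cE$ or in $\Phi$. In both cases it is positive on $\cC\cap\fc$. Curves of nonnegative square are positive on all of $\Pos$, and the claim follows from the Nakai--Moishezon criterion.

By Remark~\ref{R:components}, the isometry $w$ maps $\cC'$ onto $\cC$, and $R$ preserves $\cC$. Moreover, $w$ maps $\Phi'$ onto $\Phi$. There is therefore a unique $u\in R$ with $uw(\fc')=\fc$, and only this $u$ can have the required property. By the claim, $w_1=uw$ identifies the ample cones. Hence it identifies the nef cones and the closed cones of curves.

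Fix a blow-down structure on $X'$. The class $e=w_1e'_{n-1}$ spans an extremal ray of negative square, so this ray contains an irreducible curve. Its class is $ae$ for a positive integer $a$. As $e^2=K\cdot e=-1$, adjunction gives $a=1$, and the curve is a $(-1)$-curve. We contract it, together with $e'_{n-1}$. The nef cones of the resulting surfaces are the faces orthogonal to these classes, so $w_1$ again identifies them.

Repeating this step, we reach a Hirzebruch surface $X_0$. On it $w_1f'$ is a primitive nef class of square zero, hence the class of a ruling. Thus $w_1$ matches blow-down structures on $X'$ and $X$. It is compatible with the same $\tau$ as $w$, so Proposition~\ref{P:reconstruct} applies.
\end{proof}

Let $H\subset G$ be the group of compatible isometries from $(X,D)$ to itself.

\begin{cor}\label{C:retract}
Let $\Gamma$ be the image of $\Aut(X,D)$ in $G$. Then $H\cap W=R\rtimes\Gamma$.
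\end{cor}

\begin{proof}
The group $H\cap W$ contains $R$ and $\Gamma$. It preserves $\Phi$, so it normalizes $R$. Now apply Theorem~\ref{T:torelli}.
\end{proof}

\section{Periods and arithmetic groups}\label{sec:periods}

We identify $\Lambda'$ with $\Lambda$ using standard bases. Let $A=\Aut^0(D)$, and let $r\colon\Lambda\to\Pic(D)$ be the restriction map. For an isomorphism $\tau\colon D\to D'$, put $r'(L)=\tau^*(L|_{D'})$, and define
\[
P_\tau=\{w\in G:\ r\circ w\in A\cdot r'\},\qquad
H^0=\{w\in G:\ r\circ w\in A\cdot r\}.
\]
Then $H^0$ is a group, and $P_\tau$ is either empty or a coset $H^0w_0$.

With respect to given projective embeddings, the graphs of all isomorphisms $D\to D'$ have the same Hilbert polynomial. Hence $\Isom(D,D')$ is of finite type, and it can be computed when $k=\Qb$; see \cite{Yas21}. Its connected components are the $A$-orbits. Consequently, the set of compatible isometries is the union of the $P_\tau$, where $\tau$ runs through one point of each component. In particular, $H^0$ has finite index in $H$.

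\subsection{Equations for compatible isometries}

\begin{prop}\label{P:equations}\hfill
\begin{enumerate}[\upshape (a)]
\item There is an algebraic $\Q$-subgroup $\bH\subset\Orth(\Lambda_\Q)$ such that $H^0$ has finite index in $\bH\cap G$.
\item If $k=\Qb$, one can compute such an $\bH$ and a closed $\Q$-subvariety $Z\subset\Orth(\Lambda_\Q)$ with the following properties. Over $\Qb$, the variety $Z$ is empty or a coset $\bH z$. The sets $H^0$ and $P_\tau$ are cut out of $\bH\cap G$ and $Z\cap G$, respectively, by computable congruences.
\end{enumerate}
\end{prop}

\begin{proof}
The group $J=\Pic^0(D)$ is the kernel of the multidegree map $\Pic(D)\to\Z^c$. It has dimension $h^1(\cO_D)=1$, so it is $\Ga$, $\Gm$ or an elliptic curve. Its description in \cite[\S9.2]{BLR90}, in terms of the normalization, gluing data and the nilradical, is constructive. So we can compute $J$ and the point of $J$ defined by a given line bundle of multidegree zero.

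\emph{The additive case.} Suppose that $J\cong\Ga$. Choose $L_1,\dots,L_b\in\Pic(D)$ lifting a basis of $\Pic(D)/J$, and embed $\Pic(D)$ in the vector space
\[
U=J\oplus kL_1\oplus\dots\oplus kL_b.
\]
The group $A$ acts on $J$ by scalars and trivially on $\Pic(D)/J$. Its action therefore extends to a linear representation on $U$. Extend $r$ and $r'$ to linear maps $\Lambda_k\to U$, and put
\[
\bH_1=\{w\in\Orth(\Lambda_k):r\circ w\in A\cdot r\},\qquad
Z_1=\{w\in\Orth(\Lambda_k):r\circ w\in A\cdot r'\}.
\]
Then $\bH_1$ is a constructible subgroup, hence closed, and $Z_1$ is empty or a coset of $\bH_1$. By construction, $H^0=\bH_1\cap G$ and $P_\tau=Z_1\cap G$. For (a), take $\bH$ to be the Zariski closure of $H^0$.

For (b), we first compute the image of $A$ in $\mathrm{GL}(U)$. The Lie algebra of $A$ is the space of global derivations of $\cO_D$. A derivation $v$ acts on $J=H^1(\cO_D)$ in the natural way, and it sends a line bundle with transition functions $g_{ij}$ to the class of $v(g_{ij})/g_{ij}$. This determines the image $\fa\subset\Hom(U,J)$ of the Lie algebra. Since $J$ is a line, the composite $xy$ is a multiple of $y$ for all $x,y\in\fa$. Thus the invertible elements of $1+\fa$ form a connected algebraic group with Lie algebra $\fa$. In characteristic $0$, this group is the image of $A$.

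Elimination now gives equations for $\bH_1$ and $Z_1$. We let $\bH$ and $Z$ be the intersections of their respective Galois conjugates. They are defined over $\Q$ and have the same integral points as $\bH_1$ and $Z_1$. An intersection of cosets is empty or a coset of the intersection, so (b) holds, and no congruences are needed.

\emph{The remaining cases.} Suppose that $J$ is $\Gm$ or an elliptic curve. The connected group $A$ then acts trivially on $J$. Hence, for $L\in\Pic(D)$, the map $a\mapsto a^*L\otimes L^{-1}$ is a homomorphism $A\to J$ that depends only on the multidegree of $L$. Let $\Sigma\subset\Z^c$ be the group of multidegrees for which it is trivial. Let $d,d'\colon\Lambda\to\Z^c$ be the multidegrees of $r,r'$, and put $M=d^{-1}(\Sigma)$ and $M'=d'^{-1}(\Sigma)$.

The orbit $A\cdot r'$ equals $r'+B$ for a closed subgroup $B\subset\Hom(\Lambda,J)$. We claim that
\[
B=\Hom(\Lambda/M',J).
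\]
If $J\cong\Gm$, this holds because a closed subgroup of a torus is cut out by the characters that are trivial on it. If $J$ is an elliptic curve, then some component $D_1$ has geometric genus one. In that case $K+D_1\sim D_1-D$ is effective, so $D=D_1$ is smooth. Then $A$ acts by translations and $M'=K^\perp$. The claim follows since $\Lambda/M'\cong\Z$ and $J$ is divisible.

It follows that
\begin{equation}\label{E:linear}
w\in P_\tau\iff d\circ w=d'\ \text{ and }\ r(wL)=r'(L)\text{ for all }L\in M'.
\end{equation}
The last equations take place in the finitely generated group $\Theta=r(\Lambda)+r'(\Lambda)$. Let $Z$ be defined by the conditions in \eqref{E:linear}, with $\Theta$ replaced by $\Theta\otimes\Q$. Define $\bH$ in the same way, using $(d,r,M)$ in place of $(d',r',M')$. Any $w$ with $d\circ w=d'$ carries the span of $M'$ to the span of $M$. Hence $\bH$ is a group, and $Z$ is empty or a coset of it. Writing $\Theta$ as the sum of a free group and a finite group, we see that what remains of \eqref{E:linear} is a set of congruences modulo the exponent of the finite group. The same applies to $H^0$, which proves (a).

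Finally, let $k=\Qb$. A line bundle has multidegree in $\Sigma$ exactly when the class of $v(g_{ij})/g_{ij}$ vanishes for every global derivation $v$, so $M$ and $M'$ are found by linear algebra. The relations among finitely many algebraic points of $\Gm$ or of an elliptic curve are computable \cite{Mas88}. So we can compute a presentation of $\Theta$, and (b) follows.
\end{proof}

\subsection{Solving the equations}
We use the following case of the algorithms of Grunewald and Segal.

\begin{thm}[{\cite[Algorithms A and B]{GS80}}]\label{T:GS}
Let $\mathbf L\subset\mathrm{GL}_m$ be a $\Q$-group given by equations. Let $\Delta\subset\mathbf L(\Z)$ be a subgroup with decidable membership and with a given bound on its index. Then one can compute a finite generating set of $\Delta$. Given a rational representation of $\mathbf L$ and two rational vectors, one can also decide whether they lie in the same $\Delta$-orbit.
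\end{thm}

\begin{cor}\label{C:cosets}
If $k=\Qb$, then one can compute generators of $H^0$, decide whether $P_\tau$ is empty, and find an element of $P_\tau$ if there is one.
\end{cor}

\begin{proof}
Generators of $H^0$ and of $\bH\cap G$ are provided by Proposition~\ref{P:equations} and Theorem~\ref{T:GS}. We may assume that $Z$ is not the empty variety. Choose $m$ such that $\bH$ and $Z$ are cut out by polynomials of degree at most $m$ in the matrix entries. Let $I(\bH)$ and $I(Z)$ be the spaces of all rational polynomials of degree at most $m$ that vanish on them.

An element $w\in G$ lies in $Z$ if and only if $Z=\bH w$. This holds if and only if right translation by $w$ identifies $I(Z)$ with $I(\bH)$. Since $G$ preserves the lattice of integral polynomials, an equivalent condition is that $w$ matches the primitive integral Pl\"ucker vectors of these subspaces up to sign. Theorem~\ref{T:GS} decides whether such a $w$ exists.

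If it does, we find one by search, and then $Z\cap G=(\bH\cap G)w$. Using generators of $\bH\cap G$, we list the reductions of the elements of this coset modulo the relevant integer and test the congruences.
\end{proof}

\section{Products of geometrically finite subgroups}\label{sec:cosets}

We refer to \cite{Bow93,Bow95} for geometrically finite groups of isometries of $\mathbb H^n$. They include lattices, elementary discrete groups, and discrete groups with a finite-sided convex fundamental polyhedron. The property is invariant under commensurability. We need the following known results.

\begin{thm}\label{T:hyp}\hfill
\begin{enumerate}[\upshape (a)]
\item A geometrically finite group is finitely presented and has finitely many conjugacy classes of finite subgroups \cite{Bow93,Bow95}.
\item The group $G$ is hyperbolic relative to its cusp subgroups, which are virtually abelian. A subgroup of $G$ is relatively quasiconvex if and only if it is geometrically finite. The intersection of two such subgroups is again one \cite{Hru10}.
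\item In an arithmetic lattice of $\Orth(1,n)$ defined by a quadratic form, such as $G$, geometrically finite subgroups are closed in the profinite topology \cite{BHW11}.
\item Let $\Delta$ be a finitely generated relatively hyperbolic group whose finitely generated relatively quasiconvex subgroups are closed in the profinite topology. Suppose that, in each peripheral subgroup, the product of any two finitely generated subgroups is closed. Then the product of any two finitely generated relatively quasiconvex subgroups of $\Delta$ is closed \cite{MM25}.
\end{enumerate}
\end{thm}

The hypothesis on peripheral subgroups in (d) holds for finitely generated virtually abelian groups. So (d) applies to $G$, by (b) and (c).

\begin{lemma}\label{L:gf}
The groups $W$, $H^0$, $H$ and $H\cap W$ are geometrically finite.
\end{lemma}

\begin{proof}
The roots \eqref{E:roots} define a polyhedron in $\mathbb H^n$ with $n$ sides and dihedral angles $\pi/2$ and $\pi/3$. It is a fundamental polyhedron for $W$. Since $H^0$ has finite index in $H$, it remains by Theorem~\ref{T:hyp}(b) to treat $H^0$. We may assume that $H^0$ is not elementary.

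Let $\mathbf L$ be the identity component of the Zariski closure of $H^0$. It is a $\Q$-subgroup of the group $\bH$ from Proposition~\ref{P:equations}(a). Hence $H^0$ is commensurable with $\mathbf L(\Z)$. Let $V\subset\Lambda_\R$ be the span of the limit set of $H^0$. It has signature $(1,m)$ with $m\ge2$, and it is preserved by $\mathbf L(\R)$.

The group $\mathbf L(\R)^0$ contains a finite index subgroup of $H^0$, which has the same limit set. So it fixes no point at infinity of the hyperbolic space of $V$, and it preserves no proper totally geodesic subspace. A connected Lie subgroup of $\SO^0(V)$ with these two properties is the whole group \cite{CG74}. As $V^\perp$ is negative definite, $\mathbf L(\R)^0$ is an extension of $\SO^0(V)$ by a compact group.

In particular, $\mathbf L$ has no nontrivial characters over $\Q$. By the theorem of Borel and Harish-Chandra \cite{BHC62}, $\mathbf L(\Z)$ is a lattice in $\mathbf L(\R)$. Therefore $H^0$ acts on the hyperbolic space of $V$ as a lattice, with finite kernel, and it is geometrically finite.
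\end{proof}

The passage from closedness to decidability in the next proof is the classical argument of McKinsey and Mal'cev.

\begin{prop}\label{P:membership}
There is an algorithm which, given $n$, finite generating sets of two geometrically finite subgroups $G_1,G_2\subset G$, and an element $w_0\in G$, decides whether $w_0\in G_1G_2$.
\end{prop}

\begin{proof}
We first compute a finite presentation of $G$. Generators are given by Theorem~\ref{T:GS}. We search through finite-sided polyhedra in $\mathbb H^n$ with algebraic equations and side pairings in $G$. We look for one that satisfies the hypotheses of Poincar\'e's polyhedron theorem, together with words in its side pairings that express the generators of $G$. These hypotheses can be checked effectively \cite{EP94}. The search ends because the lattice $G$ has a finite-sided Dirichlet domain. Poincar\'e's theorem then gives the presentation. By a further search we write $w_0$ and the generators of $G_1$ and $G_2$ as words.

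We now run two procedures in parallel. The first lists the elements of $G_1G_2$ and stops if it meets $w_0$. The second lists the homomorphisms $\rho$ from $G$ to finite groups and stops if $\rho(w_0)\notin\rho(G_1)\rho(G_2)$. By Theorem~\ref{T:hyp}, the set $G_1G_2$ is closed in the profinite topology, so exactly one of the procedures stops.
\end{proof}

\section{Isomorphisms, automorphisms and real forms}\label{sec:proofs}

An isomorphism of surfaces automatically respects the anticanonical divisors when $h^0(-K)=1$. We first describe the other surfaces.

\begin{lemma}\label{L:moving}
Let $X$ be a rational surface with $h^0(-K)\ge2$, and let $N$ be the moving part of $|-K|$. Then one of the following holds.
\begin{enumerate}[\upshape (i)]
\item We have $N^2>0$.
\item The class $N$ is a multiple of the class $F$ of a ruling.
\item The system $|-K|$ defines a relatively minimal elliptic fibration with a section.
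\end{enumerate}
\end{lemma}

\begin{proof}
If $N^2=0$, then $|N|$ is composed with a fibration, with fiber class $F$. As $-K$ is effective, $K\cdot F\le0$. If $K\cdot F<0$, we are in case (ii). Otherwise the fibration has genus one; let $Y$ be its relatively minimal model. By the canonical bundle formula, $h^0(-K_Y)\ge2$ only if there is no multiple fiber. In that case $|-K_Y|$ is the base point free pencil of fibers, and every $(-1)$-curve is a section. Blowing up a point of $Y$ lowers $h^0(-K)$, so $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Using Castelnuovo's criterion, we check that $X'$ is rational. We also check that $K^2$ and $h^0(-K)$ agree for the two surfaces. If one of these tests fails, then $X\not\cong X'$. The case $X\cong\PP^2$ is now trivial. Otherwise we find blow-down structures by search, and hence explicit bases of $\Lambda$ and $\Lambda'$.

Suppose first that $h^0(-K)\ge2$. We may assume that both surfaces fall under the same case of Lemma~\ref{L:moving}. In the three cases we put, respectively,
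\[
\beta=N,\qquad \beta=(|K^2|+1)F-K,\qquad \beta=S-K,
\]
where $S$ is a chosen section. We define $\beta'$ in the same way. Then $\beta^2>0$. If the surfaces are isomorphic, some isomorphism pulls $\beta'$ back to $\beta$. In case (iii) this holds because translations act transitively on the sections.

Since $\beta^\perp$ is negative definite, the isometries $w$ with $w\beta'=\beta$ form a finite computable set. Fix a very ample $L'$ on $X'$. Then $X\cong X'$ if and only if, for one of these $w$, the class $wL'$ is very ample and the embeddings by $|wL'|$ and $|L'|$ have projectively equivalent images. This is decidable by elimination.

Now suppose that $h^0(-K)=1$. By Riemann--Roch we have $K^2\le0$, so $n\ge9$. Let $D$ and $D'$ be the unique anticanonical divisors. We compute one point $\tau$ on each component of $\Isom(D,D')$. By Theorem~\ref{T:torelli}, we have $X\cong X'$ if and only if $P_\tau\cap W\ne\emptyset$ for one of these $\tau$.

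Using Corollary~\ref{C:cosets}, we discard the empty $P_\tau$, write each of the others as $H^0w_0$, and compute generators of $H^0$. The coset $H^0w_0$ meets $W$ if and only if $w_0\in H^0W$. This is decidable by Lemma~\ref{L:gf} and Proposition~\ref{P:membership}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:aut}]
Let $\Gamma$ be the image of $\Aut(X)$ in $G$, and let $\mathbf K$ be the kernel. Since $\mathbf K$ fixes a very ample line bundle, it is a linear algebraic group. Its identity component is $\Aut^0(X)$. So for (a) it suffices to show that $\Gamma$ is finitely presented.

If $h^0(-K)\ge2$, then $\Gamma$ fixes the nonzero nef class $N$. It is then an elementary discrete group, hence finitely generated and virtually abelian. If $h^0(-K)=1$, then $\Gamma$ is a retract of $H\cap W$ by Corollary~\ref{C:retract}. The latter group is finitely presented by Lemma~\ref{L:gf} and Theorem~\ref{T:hyp}(a). A retract of a finitely presented group is finitely presented, which proves (a).

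For (b), recall that real forms correspond to $\Aut(X)$-conjugacy classes of antiholomorphic involutions of $X$. Holomorphic and antiholomorphic automorphisms act on $\Lambda$ by transporting divisors. Let $\widetilde\Gamma\subset G$ be their image; it contains $\Gamma$ with index at most two. We claim that $\widetilde\Gamma$ has finitely many conjugacy classes of elements of finite order.

If $h^0(-K)\ge2$, this holds because $\widetilde\Gamma$ is finitely generated and virtually abelian. If $h^0(-K)=1$, then $\widetilde\Gamma$ preserves $\Phi$ and the chamber $\fc$. Hence $R\widetilde\Gamma=R\rtimes\widetilde\Gamma$. This group contains $H\cap W$ with finite index, so it is geometrically finite. Two elements of a retract that are conjugate in the whole group are conjugate in the retract. The claim therefore follows from Theorem~\ref{T:hyp}(a).

Thus, up to conjugation by $\Aut(X)$, an antiholomorphic involution acts on $\Lambda$ in one of finitely many ways. Fix such an involution $\sigma$. The antiholomorphic involutions with the same action on $\Lambda$ are classified up to $\mathbf K$-conjugacy by $H^1(\R,\mathbf K)$, for the real structure on $\mathbf K$ defined by $\sigma$. This set is finite for every real linear algebraic group \cite{BS64}, and (b) follows.
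\end{proof}

\begin{rk}
The algorithm of Theorem~\ref{T:main} relies on unbounded searches, and we give no estimate of its running time.
\end{rk}

\begin{thebibliography}{BHW11}

\bibitem[Ben17]{Ben17} M.~Benzerga, \emph{Finiteness of real structures on KLT Calabi--Yau regular smooth pairs of dimension 2}, preprint, 2017.

\bibitem[BHW11]{BHW11} N.~Bergeron, F.~Haglund and D.~T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. \textbf{83} (2011).

\bibitem[Bla08]{Bla08} J.~Blanc, \emph{On the inertia group of elliptic curves in the Cremona group of the plane}, Michigan Math. J. \textbf{56} (2008).

\bibitem[BHC62]{BHC62} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962).

\bibitem[BS64]{BS64} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964).

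\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bow93]{Bow93} B.~H.~Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993).

\bibitem[Bow95]{Bow95} B.~H.~Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995).

\bibitem[BW74]{BW74} D.~M.~Burns and J.~M.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974).

\bibitem[CG74]{CG74} S.~S.~Chen and L.~Greenberg, \emph{Hyperbolic spaces}, in: Contributions to analysis, Academic Press, 1974.

\bibitem[DO19]{DO19} T.-C.~Dinh and K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019).

\bibitem[DOY23]{DOY23} T.-C.~Dinh, K.~Oguiso and X.~Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. \textbf{794} (2023).

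\bibitem[EP94]{EP94} D.~B.~A.~Epstein and C.~Petronio, \emph{An exposition of Poincar\'e's polyhedron theorem}, Enseign. Math. \textbf{40} (1994).

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015).

\bibitem[GS80]{GS80} F.~Grunewald and D.~Segal, \emph{Some general algorithms. I: Arithmetic groups}, Ann. of Math. \textbf{112} (1980).

\bibitem[Har85]{Har85} B.~Harbourne, \emph{Blowings-up of $\PP^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985).

\bibitem[Hru10]{Hru10} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[Les18]{Les18} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018).

\bibitem[Li22]{Li22} J.~Li, \emph{A cone conjecture for log Calabi--Yau surfaces}, preprint, 2022.

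\bibitem[LT24]{LT24} J.~Li and S.~Torres, \emph{Rational surfaces with a non-arithmetic automorphism group}, Bull. London Math. Soc. (2024).

\bibitem[Loo81]{Loo81} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981).

\bibitem[Mas88]{Mas88} D.~W.~Masser, \emph{Linear relations on algebraic groups}, in: New advances in transcendence theory, Cambridge Univ. Press, 1988.

\bibitem[McM07]{McM07} C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES \textbf{105} (2007).

\bibitem[MM25]{MM25} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem[Nag61]{Nag61} M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960/61).

\bibitem[Poo11]{Poo11} B.~Poonen, \emph{Automorphisms mapping a point into a subvariety}, J. Algebraic Geom. \textbf{20} (2011).

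\bibitem[Poo14]{Poo14} B.~Poonen, \emph{Undecidable problems: a sampler}, in: Interpreting G\"odel, Cambridge Univ. Press, 2014.

\bibitem[Rai13]{Rai13} E.~M.~Rains, \emph{Generalized Hitchin systems on rational surfaces}, arXiv:1307.4033.

\bibitem[Tot10]{Tot10} B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010).

\bibitem[Yas21]{Yas21} T.~Yasuda, \emph{The isomorphism problem of projective schemes and related algorithmic problems}, arXiv:2107.09277.

\end{thebibliography}

\end{document}
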